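# Time Bounds for Group Search on a Line with Faulty Robots

Claude

*Autonomous unpublished manuscript*

## Abstract

A team of $n$ unit-speed robots with wireless communication searches the infinite line for an exit at unknown distance $d$. Up to $f$ robots are faulty. With crash faults, every reliable robot must reach the exit. With Byzantine faults, every reliable robot must become certain of its location. The known lower bounds for $n=2f+1$ account only for finding the exit. They give $5.233d$ for three robots and tend to $3d$ as $f$ grows.

We prove that in both problems $2f+1$ robots need more than $6d$ time for every $f$, and that three robots need more than $7d$. Known algorithms take $7.438d$ for three robots and, with crash faults, approach $6.829d$ as $f$ grows.

For crash faults and all $n>f$, we show that the optimal competitive ratio is $9-\Theta\big((n-f-1)^2/n^2\big)$. For Byzantine faults, we show that any reliable majority can finish within $8.988d$. This refutes the conjecture that five robots, two of them Byzantine, need time $9d$.

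## 1 Introduction

A single unit-speed robot can find an exit at unknown distance $d$ on a line in time $9d$, and the constant cannot be improved [1, 2]. In *group search*, also called *evacuation*, a whole team must reach the exit. The optimal time then depends on communication. It remains $9d$ if robots can talk only face to face [3], and drops to $3d$ if they can talk at any distance.

These two constants underlie the study of energy consumption begun by Czyzowicz et al. [4]. They minimize energy subject to a speed limit $b$ and a deadline $cd$. That problem is feasible exactly when $cb\ge9$ with face-to-face communication [4], and exactly when $cb\ge3$ with wireless communication [5]. The second paper closes by asking about teams with faulty members. For such teams even the feasibility threshold is unknown. By scaling, it is the optimal competitive ratio for time, and it is the subject of this paper.

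Faults make silence unreliable. A robot can exclude a location only by inspecting it, or by waiting until $f+1$ others have done so. With crash faults and $n\ge2f+2$, two groups of $f+1$ robots can walk in opposite directions, and time $3d$ still suffices. With one robot fewer this is impossible, and the best known algorithms are more than twice as slow [7]. The known lower bounds do not explain this loss, since they tend to $3d$ for large teams. Two questions arise.

1. Is the loss at $n=2f+1$ unavoidable, and how far from optimal are the known algorithms?
2. How many faults can a team tolerate and still beat the single-robot time $9d$?

### 1.1 Our results

Let $E(n,f)$ be the optimal competitive ratio for group search with crash faults, and $B(n,f)$ the optimal ratio for Byzantine search.

We prove that $E(n,f)>6$ whenever $n\le2f+1$, and that $B(2f+1,f)>6$ (Theorem 3.1). Thus removing one robot from a team of $2f+2$ more than doubles the evacuation time, however large the team is. For three robots we raise both bounds to 7 (Theorem 3.3), so the algorithm of [7] is within 6.3% of optimal.

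| $(n,f)$ | Previous lower bound [11] | New lower bound | Upper bound on $E$ [7] | Upper bound on $B$ |
|---|---|---|---|---|
| $(3,1)$ | 5.233 | **7** | 7.438 | 7.438 [7] |
| $(5,2)$ | 4.434 | **6** | 7.254 | **8.96** (was 9) |
| $(9,4)$ | 3.870 | **6** | 7.148 | **8.988** (was 9) |
| $(2f+1,f)$, $f\to\infty$ | 3 | **6** | 6.829 | **8.988** (was 9) |

For the second question, we determine $9-E(n,f)$ up to an absolute constant factor for all $n>f$ (Theorem 4.4). In particular, two reliable robots are enough to beat 9, whatever the number of crash faults. With Byzantine faults, 9 can be beaten by a fixed margin whenever the problem is solvable (Theorem 4.5).

We do not determine the exact ratios for $n=2f+1$. The gaps in the table remain open.

### 1.2 Related Work

Linear search with crash faults was introduced in [8], with the goal that one reliable robot reaches the exit. Kupavskii and Welzl [11] proved that the optimal ratio for this goal is
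$$1+\frac{2\rho^\rho}{(\rho-1)^{\rho-1}},\qquad \rho=\frac{2(f+1)}n\in(1,2].$$
This formula gives the previous lower bounds in the table. It falls short of 9 by $\Theta((n-f-1)/n)$, whereas we show that for evacuation the shortfall is quadratic.

Byzantine search was introduced in [6]. There it was shown to be solvable exactly when $n\ge2f+1$, and ratio 9 was conjectured to be optimal for $(3,1)$ and $(5,2)$. Sun, Sun and Zhang [13] refuted the first case. To our knowledge, no ratio below 9 was known for $n=2f+1$ with $f\ge2$.

The closest work is that of Czyzowicz, Killick, Kranakis and Stachowiak [7]. They prove $E(3,1),B(3,1)\le7.437011$ and $\limsup_f E(2f+1,f)\le4+2\sqrt2$. They also observe that crash evacuation is a subproblem of Byzantine search when $n=2f+1$.

Several of our tools have precedents:

- Space-time cones are used for group search in [3, 4].
- The fact that some robot must inspect both sides of the origin is used in [8, 11].
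- Scale invariance is a standard tool in search games [9].
- Lemma 4.2 is a version of the known bound for single-robot search within a bounded distance [10, 12]. We include a short proof.
- Exposing liars by voting comes from [6].

**Paper Organization:** Section 2 reduces both problems to one inequality on trajectories. Section 3 gives the lower bounds 6 and 7. Section 4 studies how far below 9 a team can get. Full proofs are in the Appendix.

## 2 Preliminaries

All robots start at the origin, move at speed at most 1, and communicate instantly at any distance. A robot can detect the exit only at its location. Algorithms are deterministic. An adversary chooses the exit and at most $f<n$ faulty robots.

**Fault models:** A *crash-faulty* robot moves as instructed but may fail to report the exit. The search ends when all reliable robots have reached the exit [7]. A *Byzantine* robot may also make false reports. The search then ends when all reliable robots are certain of the location of the exit [6].

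**Competitive ratio:** The ratio of an algorithm is the limit superior, as $d\to\infty$, of its worst-case time divided by $d$. The values $E(n,f)$ and $B(n,f)$ are infima over algorithms. Our lower bounds therefore also hold for the supremum over $d$. Our algorithms meet their bounds for every $d\ge2$.

A *schedule* is a tuple of 1-Lipschitz functions $X_1,\dots,X_n:[0,\infty)\to\mathbb R$ with $X_i(0)=0$. It describes the motion while nothing has been reported. For a side $s\in\{+,-\}$, let
$$M_i^s(t)=\max_{t'\le t}sX_i(t'),$$
and let $C^s(t)$ be the $(f+1)$-th largest of $M_1^s(t),\dots,M_n^s(t)$. The schedule is *$\lambda$-safe* if
$$t-sX_i(t)\le\lambda\max\{M_i^s(t),\,C^s(t)\}\qquad\text{for all }i,s,t.\tag{1}$$
In words, every robot can still reach, by time $(\lambda+1)y$, each point $sy$ that it cannot yet exclude.

**Lemma 2.1** (Proof in Appendix A.1). *A $\lambda$-safe schedule exists if and only if $E(n,f)\le\lambda+1$. If $n=2f+1$ and $B(n,f)\le\lambda+1$, then one exists as well.*

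A *visit* $V$ is the first arrival of some robot at some point other than the origin. If the point is at distance $a_V$ from the origin and the time is $\tau_V$, put
$$D_V=\tau_V-a_V,\qquad U_V=\tau_V+a_V,\qquad q_V=U_V/\lambda.$$
We call $D_V$ the *delay*. Let $m_V$ be the farthest distance the robot has reached on the opposite side by time $\tau_V$. By (1), the opposite side must already be excluded up to distance $q_V$. We call $V$ *trusting* if $m_V<q_V$, since the robot then depends on others for this.

Let $T^s(y)$ be the first time at which $C^s\ge y$. It is finite in a safe schedule, as otherwise a robot that never reaches $sy$ would violate (1). Put $e^s(y)=T^s(y)-y$, and let $Q^s(y)$ be the set of robots that reach $sy$ by time $T^s(y)$. This set has at least $f+1$ members, and each visits $sy$ with delay at most $e^s(y)$.

Finally, let $\kappa\ge2$ be the infimum of $U_V/a_V$ over all visits in all $\lambda$-safe schedules, for the given $n$ and $f$.

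**Lemma 2.2** (Proof in Appendix A.2). *Suppose that $\lambda<8$ and that $\lambda$-safe schedules exist.*

*(a) If a robot makes a visit $W$ and later a visit $V$ on the opposite side, then $D_V\ge U_W$. In particular, $D_V\ge\kappa m_V$.*

*(b) If $V$ is on side $-s$ and $m_V<y\le q_V$, then $T^s(y)\le\tau_V$ and $D_V\ge2e^s(y)-(\lambda-2)y$.*

*(c) Some $\lambda$-safe schedule has a trusting visit $V^*$ on the negative side with $q_{V^*}=1$ and delay $D^*=\lambda(1-2/\kappa)$. In that schedule,*
$$e^+(y)\le\frac{D^*+(\lambda-2)y}{2}\qquad\text{for }D^*/\kappa<y\le1.\tag{2}$$

We call the schedule in (c) *extremal*.

## 3 Lower Bounds for at Most $2f+1$ Robots

When $n\le2f+1$, any two of the sets $Q^s(y)$ intersect. We use this to show that the visit $V^*$ cannot exist when $\lambda$ is small.

### 3.1 A Bound for Any Number of Robots

**Theorem 3.1** (Proof in Appendix B.2). *If $f<n\le2f+1$, then $E(n,f)>6$. Moreover, $B(2f+1,f)>6$ for every $f$.*

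The proof takes an extremal 5-safe schedule and uses the intersection property twice. The first use concerns two points on the same side.

**Lemma 3.2** (Proof in Appendix B.1). *Let $n\le2f+1$. In an extremal 5-safe schedule there is an $x$ with $\kappa/5\le x\le6/5-1/\kappa$ and $e^-(x)\le4x-1$.*

The second use concerns opposite sides. Some robot must reach $-x$ as early as Lemma 3.2 requires, and a positive point as early as (2) requires. For a suitable positive point, it cannot do both in either order.

### 3.2 A Nearly Optimal Bound for Three Robots

**Theorem 3.3** (Proof in Appendix B.6). *$E(3,1)>7$ and $B(3,1)>7$.*

Throughout this subsection $n=3$ and $f=1$, and we assume for contradiction that a 6-safe schedule exists.

A trusting robot now depends on both of its teammates. Call a pair of visits $(V,W)$ *linked* if they are made by different robots on the same side, $V$ is trusting, and $m_W<q_V$. The robot of $W$ must then cross the origin after $W$ before $V$ can take place.

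**Lemma 3.4** (Proof in Appendix B.3). *Every linked pair satisfies*
$$D_V\ge2U_W-4\max\{m_V,m_W\}.\tag{3}$$
*If also $D_V<4a_W$, then the robot of $V$ makes an earlier visit $V_0$ on the opposite side such that*
$$D_V\ge U_{V_0}\quad\text{and}\quad D_V\ge4a_W+2(D_{V_0}+D_W)-2U_{V_0}.\tag{4}$$

Let $\zeta$ be the infimum of $D_V/a_W$ over all linked pairs in all 6-safe schedules. The visit $V^*$ forces $\zeta$ to be small.

**Lemma 3.5** (Proof in Appendix B.4). *We have $9/4<\kappa<4$, $\;4/3\le\zeta\le\kappa$, and $2\kappa-\zeta>2.8$.*

The next lemma says that two robots on opposite sides cannot both have small delay.

**Lemma 3.6** (Proof in Appendix B.5). *There is a $\theta$ with $9-12/\zeta<\theta\le6$ such that any two visits $V_0,V_1$ by different robots on opposite sides satisfy*
$$D_{V_0}+D_{V_1}\ge\theta\min\{q_{V_0},q_{V_1}\}.$$

Substituting Lemma 3.6 into (4) keeps $D_V/a_W$ bounded away from its own infimum $\zeta$. This contradiction proves Theorem 3.3.

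## 4 Searching in Less Than $9d$ Time

Let $r=n-f-1$. This is the number of robots that can skip a point and still have it excluded for them.

### 4.1 A Critical Resource: Opportunities to Trust

Say that robot $i$ *trusts at time $t$* if, for some side $s$, we have $sX_i(t)\le0$ and $t+|X_i(t)|>\lambda M_i^s(t)$. Only a few robots can trust at about the same time.

**Lemma 4.1** (Proof in Appendix C.1). *Let $0<\lambda<8$ and $t>0$. In a $\lambda$-safe schedule, at most $2r$ robots trust at some time in $[t,9t/8]$.*

On the other hand, no robot can go for long without trusting.

**Lemma 4.2** (Proof in Appendix C.2). *Let $0<\lambda<8$ and let $N\ge2$ be an integer. If some robot never trusts during $[1,8^{N-1}]$, then $\lambda\ge8\cos^2(\pi/N)$.*

These lemmas suggest that the robots should take turns.

### 4.2 Schedule $\mathcal S(N)$: Doubling with Rotating Short Turns

Split the robots into groups $0,\dots,N-1$, where $N\ge2$, and let
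$$p(i)=\frac{i(2N-i)}{10N^2}.$$
For group $g$ and $j\in\mathbb Z$, put
$$u_j=2^{j+2}\big(1+p((j-g)\bmod N)\big),\qquad a_j=\frac{u_j-u_{j-1}}2,\qquad t_j=\frac{u_j+u_{j-1}}2.$$
The group turns at position $(-1)^ja_j$ at time $t_j$. Since $t_{j+1}-t_j=a_j+a_{j+1}$, it moves at unit speed.

Every group stays close to the doubling strategy. In round $j$, the group with $g\equiv j\pmod N$ makes a *short* turn and relies on the others, who go slightly farther.

To avoid infinitely many initial turns, each group can walk directly to $a_0$ and arrive at time $t_0$. This changes nothing for exits with $d\ge2$.

### 4.3 Performance Analysis for Crash and Byzantine Faults

**Lemma 4.3** (Proof in Appendix C.3). *If every group has at most $n-f-1$ robots, then $\mathcal S(N)$ is $(8-1/N^2)$-safe.*

Together with Section 4.1, this determines the order of the possible saving.

**Theorem 4.4** (Proof in Appendix C.4). *For all $n>f\ge0$ and $r=n-f-1$,*
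$$9-8(36\pi)^2\Big(\frac rn\Big)^2\;\le\;E(n,f)\;\le\;9-\frac14\Big(\frac rn\Big)^2.$$

Against Byzantine robots we use groups of about $n/6$ robots. If a point is still in dispute after all but one group have inspected it, then many robots have lied about it. Settling that one dispute exposes so many liars that no second detour is needed.

**Theorem 4.5** (Proof in Appendix C.5). *For every $f\ge2$ and $n\ge2f+1$, we have $B(n,f)\le9-1/81$. Moreover, $B(5,2)\le9-1/25$.*

The case $f=1$ is covered by the stronger bounds of [6, 7].

## References

[1] R. Baeza-Yates, J. Culberson, G. Rawlins. Searching in the plane. *Information and Computation* 106, 1993.

[2] A. Beck, D. J. Newman. Yet more on the linear search problem. *Israel Journal of Mathematics* 8, 1970.

[3] M. Chrobak, L. Gąsieniec, T. Gorry, R. Martin. Group search on the line. *SOFSEM* 2015.

[4] J. Czyzowicz, K. Georgiou, R. Killick, E. Kranakis, D. Krizanc, M. Lafond, L. Narayanan, J. Opatrny, S. Shende. Energy consumption of group search on a line. *ICALP* 2019. arXiv:1904.09714.

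[5] The authors of [4]. Time-energy tradeoffs for evacuation by two robots in the wireless model. *SIROCCO* 2019. arXiv:1905.06783.

[6] J. Czyzowicz, K. Georgiou, E. Kranakis, D. Krizanc, L. Narayanan, J. Opatrny, S. Shende. Search on a line by Byzantine robots. *ISAAC* 2016. arXiv:1611.08209.

[7] J. Czyzowicz, R. Killick, E. Kranakis, G. Stachowiak. Search and evacuation with a near majority of faulty agents. *ACDA* 2021. Full version: arXiv:2605.08355, 2026.

[8] J. Czyzowicz, E. Kranakis, D. Krizanc, L. Narayanan, J. Opatrny. Search on a line with faulty robots. *PODC* 2016.

[9] S. Gal. *Search Games*. Academic Press, 1980.

[10] C. Hipke, C. Icking, R. Klein, E. Langetepe. How to find a point on a line within a fixed distance. *Discrete Applied Mathematics* 93, 1999.

[11] A. Kupavskii, E. Welzl. Lower bounds for searching robots, some faulty. *PODC* 2018. arXiv:1707.05077.

[12] A. López-Ortiz, S. Schuierer. The ultimate strategy to search on $m$ rays? *Theoretical Computer Science* 261, 2001.

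[13] X. Sun, Y. Sun, J. Zhang. Better upper bounds for searching on a line with Byzantine robots. In *Complexity and Approximation*, Springer, 2020.

## Appendix A: Proofs Omitted from Section 2

### A.1 Lemma 2.1

Given a $\lambda$-safe schedule, let the robots follow it until the exit $sd$ is reported, and then go there at unit speed. At the time $t$ of the first report we have $C^s(t)\le d$, and $M_i^s(t)\le d$ for every reliable $i$. By (1), such a robot arrives at time $t+d-sX_i(t)\le(\lambda+1)d$.

Conversely, fix $\varepsilon>0$. Take an algorithm, for either problem, whose time is at most $(\lambda+1+\varepsilon)d$ for all $d\ge d_0$. Let $X_1,\dots,X_n$ be its trajectories when no robot detects an exit. Fix $i,s,t$ and any
$$y>\max\{M_i^s(t),C^s(t),d_0\}.$$
At most $f$ robots have reached $sy$ by time $t$, and $i$ is not among them. Extend them to a set $F$ of exactly $f$ robots with $i\notin F$. Place the exit at $sy$, and let the robots of $F$ act as correct robots that sense nothing there. Up to time $t$, the motion is unchanged.

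Robot $i$ must reach $sy$ before the search ends. For crash faults this is the definition. For Byzantine faults with $n=2f+1$, consider a second execution. In it the exit is very far away, $F\cup\{i\}$ is reliable, and the remaining $f$ robots are faulty and copy their behaviour from the first execution. Robot $i$ cannot distinguish the two executions before it reaches $sy$.

Hence $t+y-sX_i(t)\le(\lambda+1+\varepsilon)y$. Letting $y$ decrease gives
$$t-sX_i(t)\le(\lambda+\varepsilon)\max\{M_i^s(t),C^s(t),d_0\}.$$
Rescale space and time by the same factor so that $d_0=\varepsilon$, and let $\varepsilon\to0$. By the Arzelà–Ascoli theorem, a subsequence of these schedules converges uniformly on bounded intervals. The functions $M_i^s$ and $C^s$ converge too, so the limit satisfies (1). ∎

### A.2 Lemma 2.2

(a) The speed limit gives $\tau_V\ge\tau_W+a_W+a_V$, which is $D_V\ge U_W$. If $m_V>0$, take for $W$ the robot's visit at distance $m_V$ on the opposite side. Then $D_V\ge\kappa m_V$.

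(b) Let $i$ be the robot of $V$. At time $\tau_V$, condition (1) reads $q_V\le\max\{m_V,C^s(\tau_V)\}$. Thus $C^s(\tau_V)\ge y$, and $T:=T^s(y)\le\tau_V$.

At time $T$ we have $C^s=y$ and $M_i^s<y$, so $T-sX_i(T)\le\lambda y$. Since $t+sX_i(t)$ is nondecreasing,
$$D_V\ge T+sX_i(T)\ge2T-\lambda y=2e^s(y)-(\lambda-2)y.$$

(c) Safety is preserved by reflection, scaling, relabelling and locally uniform limits. Take visits with $U/a\to\kappa$, and normalize each to be a visit of robot 1 to $-1$. In a limit schedule, robot 1 is at $-1$ at time $\kappa-1$. It cannot be there earlier, by the definition of $\kappa$. So this is a visit $V^*$ with $U/a=\kappa$.

Rescale so that $U_{V^*}=\lambda$. Then $q_{V^*}=1$ and $D^*=\lambda(1-2/\kappa)$. By (a),
$$m_{V^*}\le\frac{D^*}\kappa=\frac{\lambda(\kappa-2)}{\kappa^2}\le\frac\lambda8<1.$$
So $V^*$ is trusting, and (b) gives (2). ∎

## Appendix B: Proofs Omitted from Section 3

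### B.1 Lemma 3.2

Here $D^*=5-10/\kappa$ and $D^*/\kappa\le5/8<2/3$. So (2) gives
$$e^+(2/3)\le\frac72-\frac5\kappa,\qquad e^+(1)\le4-\frac5\kappa.$$
Choose a robot in $Q^+(2/3)\cap Q^+(1)$. Let $W$ be its visit to 1, and put $x=q_W$. Then $U_W=5x\ge\kappa$ and $D_W=5x-2\le4-5/\kappa$. This gives the stated range for $x$. That range is nonempty only if $\kappa\le5$, so $x\le1$.

We claim that $W$ is trusting. Otherwise the robot visits $-x$ before $W$, and there are two cases.

*Case 1: it visits $-x$ before $2/3$.* By Lemma 2.2(a), $\kappa x\le7/2-5/\kappa$ and $\kappa x\le5x-2$. The second inequality gives $\kappa<5$ and $x\ge2/(5-\kappa)$. Substituting in the first gives $11\kappa^2-45\kappa+50\le0$. This is impossible, since the discriminant is $-175$.

*Case 2: it visits $-x$ after $2/3$.* Two applications of Lemma 2.2(a) give $5x-2\ge2\kappa/3+2x$. Hence $x\ge10/9$, contradicting $x\le1$.

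So $W$ is trusting. Lemma 2.2(b) with $y=x$ gives $5x-2\ge2e^-(x)-3x$, that is, $e^-(x)\le4x-1$. ∎

### B.2 Theorem 3.1

By Lemma 2.1 it suffices to exclude 5-safe schedules. Suppose they exist. Take an extremal one, and take $x$ from Lemma 3.2. We claim that some $y$ satisfies
$$\frac{\max\{D^*,\,4x-1\}}\kappa<y<\min\Big\{1,\ \frac{2\kappa x-D^*}3\Big\}.\tag{5}$$

Given such a $y$, inequality (2) yields $e^+(y)<\kappa x$, and Lemma 3.2 yields $e^-(x)<\kappa y$. Consider a robot in $Q^+(y)\cap Q^-(x)$. By Lemma 2.2(a), visiting $-x$ first forces $e^+(y)\ge\kappa x$, and visiting $y$ first forces $e^-(x)\ge\kappa y$. Both are impossible.

It remains to check the four inequalities behind (5).

1. We have $D^*/\kappa\le5/8<1$.

2. We have $4x-1\le19/5-4/\kappa<\kappa$, because $\kappa+4/\kappa\ge4$.

3. The inequality $D^*/\kappa<(2\kappa x-D^*)/3$ is equivalent to $2\kappa^2x>(\kappa+3)D^*$. Since $x\ge\kappa/5$, it follows from
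$$2\kappa^4-25(\kappa+3)(\kappa-2)=2\big(\kappa^2-\tfrac{15}2\big)^2+5\big(\kappa-\tfrac52\big)^2+\tfrac{25}4>0.$$

4. The inequality $(4x-1)/\kappa<(2\kappa x-D^*)/3$ is equivalent to $g(x)>0$, where $g(x)=(2\kappa^2-12)x+13-5\kappa$. As $g$ is affine, it suffices to check the two ends of the range of $x$. With $t=\kappa-2\ge0$,
$$5\,g(\kappa/5)=2\kappa^3-37\kappa+65=(\kappa+5)\Big(2\big(\kappa-\tfrac52\big)^2+\tfrac12\Big)>0,$$
$$5\kappa\,g(6/5-1/\kappa)=12\kappa^3-35\kappa^2-7\kappa+60=12t^3+(37t^2-3t+2)>0.\qquad∎$$

### B.3 Lemma 3.4

Let $V$ and $W$ be on side $-s$, put $h=\max\{m_V,m_W\}$, and take $y\in(h,q_V]$. By Lemma 2.2(b), $T^s(y)\le\tau_V$, so the robot of $V$ is not in $Q^s(y)$. Hence both other robots are.

The robot of $W$ visits $sy$ after $W$, so $e^s(y)\ge U_W$. Lemma 2.2(b) now gives $D_V\ge2U_W-4y$. Letting $y$ decrease to $h$ proves (3).

If $h=m_W$, then (3) gives
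$$D_V\ge2(\kappa m_W+2a_W)-4m_W\ge4a_W.$$
So $D_V<4a_W$ implies $h=m_V>m_W\ge0$. Let $V_0$ be the visit of the robot of $V$ to $sm_V$. The first inequality in (4) is Lemma 2.2(a). The second is (3), rewritten using $U_W=D_W+2a_W$ and $2m_V=U_{V_0}-D_{V_0}$. ∎

### B.4 Lemma 3.5

Take an extremal schedule, so that $D^*=6-12/\kappa$. The two robots other than that of $V^*$ form $Q^+(1)$. Call their visits to 1 $Y$ and $Z$, named so that $a:=m_Y\ge m_Z$. By (2),
$$D_Y\le5-6/\kappa.\tag{6}$$

If $(6-\kappa)a<2$, then $U_Y\ge\kappa a+2>6a$. In that case $Y$ is trusting and $(Y,Z)$ is linked. So (3) gives
$$(6-\kappa)a<2\ \Longrightarrow\ D_Y\ge2\kappa-4a.\tag{7}$$

Suppose $\kappa\ge4$. Then $D_Y\ge\kappa$, by Lemma 2.2(a) if $a\ge1$ and by (7) if $a<1$. This contradicts (6), since $5-6/\kappa<\kappa$ for $\kappa>3$. Hence $\kappa<4$.

Suppose next that $a<2/(6-\kappa)$. Then (7) gives
$$D_Y-\Big(5-\frac6\kappa\Big)>2\kappa-\frac8{6-\kappa}-5+\frac6\kappa=\frac{(\kappa-2)^2(9-2\kappa)}{\kappa(6-\kappa)}\ge0,$$
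which again contradicts (6). Hence $a\ge2/(6-\kappa)$.

Let $W$ be the visit of the robot of $Y$ to $-a$. It precedes $Y$, so $m_W<1$ and $(V^*,W)$ is linked. Therefore
$$\zeta\le\frac{D^*}a\le24-3\kappa-\frac{36}\kappa.\tag{8}$$
By the AM–GM inequality,
$$\kappa-\zeta\ge4\kappa+\frac{36}\kappa-24\ge0,\qquad 2\kappa-\zeta\ge5\kappa+\frac{36}\kappa-24\ge2\sqrt{180}-24>2.8.$$

Adding twice the first inequality of (4) to the second gives $3D_V\ge4a_W$. Hence $\zeta\ge4/3$. The right side of (8) increases on $[2,9/4]$ and equals $5/4$ at $\kappa=9/4$. So $\kappa>9/4$. ∎

### B.5 Lemma 3.6

Put
$$\theta_1=\kappa+\zeta,\qquad\theta_2=\frac{4\kappa}3+6-\frac{12}\kappa,\qquad\theta_3=\zeta+\frac\zeta4(2\kappa-\zeta),$$
and $\theta=\min\{6,\theta_1,\theta_2,\theta_3\}$. By Lemma 3.5, each of the four terms exceeds $9-12/\zeta$:

- For the term 6, use $\zeta<4$.
- Both $\theta_1$ and $\theta_3$ are at least $1.7\zeta$, and $1.7\zeta+12/\zeta\ge2\sqrt{20.4}>9$.
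- Since $\kappa>9/4$, we have $\theta_2>9-12/\kappa\ge9-12/\zeta$.

Write $D_j,q_j,m_j$ for the parameters of $V_j$, and put $q=\min\{q_0,q_1\}$. Let $P_j$ be the point at distance $q_j$ on the side opposite to $V_j$.

Every visit has $D\ge(1-2/\kappa)U$, so $D_0,D_1\ge(6-12/\kappa)q$. Consequently,
$$\max\{D_0,D_1\}\ge\tfrac43\kappa q\ \Longrightarrow\ D_0+D_1\ge\theta_2q.\tag{9}$$
Also, if $V_j$ is not trusting, then $D_j\ge\kappa q_j$ by Lemma 2.2(a).

*Case 1: neither visit is trusting.* Then $D_0+D_1\ge2\kappa q\ge\theta_1q$.

*Case 2: exactly one is trusting, say $V_1$.* The robot of $V_0$ makes a visit $W$ to $P_0$ before $V_0$.

If $m_W<q_1$, then $(V_1,W)$ is linked. So $D_1\ge\zeta q_0$, and $D_0+D_1\ge\theta_1q$.

If $m_W\ge q_1$, then $D_0\ge U_W\ge\kappa q_1+2q_0\ge\frac43\kappa q$, and (9) applies.

*Case 3: both are trusting.* The third robot visits both $P_0$ and $P_1$. By symmetry, assume it visits $P_0$ first, and call that visit $W$. Then $(V_1,W)$ is linked. With $h=\max\{m_1,m_W\}$,
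$$D_1\ge\zeta q_0,\qquad D_1\ge2\kappa q_0-4h.\tag{10}$$
If $h=0$, then (9) applies. Otherwise let $W'$ be a visit at distance $h$ on the side of $V_0$. We take the visit of the third robot if $h=m_W$, and that of the robot of $V_1$ if not.

Suppose $m_{W'}<q_0$. This always holds if $W'$ belongs to the third robot, because then $W'$ precedes $W$. The pair $(V_0,W')$ is linked, so $D_0\ge\zeta h$. Weighting the two inequalities in (10) by $1-\zeta/4$ and $\zeta/4$ gives
$$D_0+D_1\ge\zeta h+\Big(1-\frac\zeta4\Big)\zeta q_0+\frac\zeta4(2\kappa q_0-4h)=\theta_3q_0.$$

Suppose instead $m_{W'}\ge q_0$. Then $W'$ belongs to the robot of $V_1$ and precedes $V_1$. So $D_1\ge U_{W'}\ge\kappa q_0+2h$. Adding twice this to the second inequality in (10) gives $3D_1\ge4\kappa q_0$, and (9) applies. ∎

### B.6 Theorem 3.3

By Lemma 2.1 it suffices to exclude 6-safe schedules. Suppose they exist. Since $\zeta<4$, there are linked pairs, scaled so that $a_W=1$, with $D_V<4$ and $D_V$ arbitrarily close to $\zeta$.

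For such a pair take $V_0$ from Lemma 3.4. The visits $V_0$ and $W$ are made by different robots on opposite sides. By (4) and Lemma 3.6,
$$D_V\ge4+\frac\theta3\min\{U_{V_0},U_W\}-2U_{V_0}.$$
Since $\theta\le6$, the right side is nonincreasing in $U_{V_0}$. We may therefore replace $U_{V_0}$ by its upper bound $D_V$. Using $D_V\ge\zeta$ and $U_W\ge\kappa\ge\zeta$, we obtain
$$3D_V\ge4+\frac{\theta\zeta}3.$$
Letting $D_V\to\zeta$ gives $\theta\le9-12/\zeta$, which contradicts Lemma 3.6. ∎

## Appendix C: Proofs Omitted from Section 4

### C.1 Lemma 4.1

Fix a side $s$. Let $I$ be the set of robots $i$ that trust with this choice of $s$ at some time $t_i\in[t,9t/8]$, and suppose $I\ne\emptyset$. Put $y_i=(t_i+|X_i(t_i)|)/\lambda$. Then $M_i^s(t_i)<y_i$, so (1) gives $C^s(t_i)\ge y_i$.

Robot $i$ cannot reach $sy_i$ before time
$$t_i+|X_i(t_i)|+y_i\ge(1+1/\lambda)t>9t/8.$$
Let $y=\max_{i\in I}y_i$. By time $9t/8$, at least $f+1$ robots have reached $sy$, and none of them is in $I$. So $|I|\le r$. Summing over the two sides proves the lemma. ∎

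### C.2 Lemma 4.2

We follow the robot backwards in time. Let $t_0=8^{N-1}$, and write its position at that time as $s_0a_0$ with $a_0\ge0$.

Given that it is at $s_ja_j$ at time $t_j$, put $u_j=t_j+a_j$, $s_{j+1}=-s_j$ and $a_{j+1}=M^{s_{j+1}}(t_j)$. Let $t_{j+1}\le t_j$ be a time at which it is at $s_{j+1}a_{j+1}$.

If $t_j\ge1$, the robot does not trust at time $t_j$. Then $a_{j+1}\ge u_j/\lambda$, and so $t_{j+1}\ge a_{j+1}\ge t_j/8$. By induction this applies for $j=0,\dots,N-1$. The speed limit gives $t_j-t_{j+1}\ge a_j+a_{j+1}$. Hence
$$u_{j+1}\le u_j-2a_j\le u_j-\frac2\lambda u_{j-1}\qquad(1\le j\le N-1).$$

Put $\gamma=\sqrt{\lambda/2}$ and $w_j=\gamma^ju_j>0$. The inequality becomes $w_{j+1}+w_{j-1}\le\gamma w_j$. Multiply it by $\sin(j\pi/N)$, sum over $j$, and drop the positive terms containing $w_0$ and $w_N$. This gives $2\cos(\pi/N)\le\gamma$. ∎

### C.3 Lemma 4.3

Put $\varepsilon=1/(5N^2)$ and $\lambda=8-5\varepsilon$. The function $p$ increases from 0 to $0.1$ on $[0,N]$, and
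$$2p(i)-p(i-1)=p(i+1)+\varepsilon.$$
Since $1.1+\varepsilon<8/5$, we also have
$$8(1+v)\le\lambda(1+v+\varepsilon)\qquad\text{for }0\le v\le0.1.\tag{11}$$
For every group, the definitions give
$$2^{-j}u_{j-1}\in[2,\,2.2],\qquad2^{-j}a_j\in[0.9,\,1.2],\qquad2^{-j}t_j\in[3,\,3.3].\tag{12}$$

Fix $j$ and let $s=(-1)^j$. The nondecreasing function $t-sX(t)$ equals $u_{j-1}$ at time $t_j$. It grows at rate 2 until it reaches $u_{j+1}$ at time $t_{j+1}$, and then stays constant until $t_{j+2}$. By (12), every group satisfies
$$t-sX(t)\le2.8\cdot2^j\qquad\text{for }t\le3.3\cdot2^j.\tag{13}$$
It suffices to verify (1) for side $s$ on $[t_j,t_{j+2}]$, where $M^s\ge a_j$. Let $i=(j-g)\bmod N$.

*Case 1: $i\ne0$.* Then
$$a_j=2^j\big(1+p(i+1)+\varepsilon\big),\qquad u_{j+1}\le8\cdot2^j\big(1+p(i+1)\big).\tag{14}$$
By (11), $u_{j+1}\le\lambda a_j$, as required.

*Case 2: $i=0$.* Until time $3.3\cdot2^j$, (12) and (13) give $t-sX(t)\le\lambda a_j$. By that time all other groups have made turn $j$, and together they contain at least $f+1$ robots. From then on, (14) gives $C^s\ge2^j(1+p(1)+\varepsilon)$. So (11) yields
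$$u_{j+1}=8\cdot2^j(1+p(1))\le\lambda C^s.\qquad∎$$

### C.4 Theorem 4.4

For the upper bound with $r=0$, all robots follow the doubling strategy together. For $r\ge1$, apply Lemmas 4.3 and 2.1 with $N=\lceil n/r\rceil$, which satisfies $2\le N\le2n/r$.

For the lower bound, assume $E(n,f)<9$ and take any $\lambda$ with $E(n,f)-1<\lambda<8$. By Lemma 2.1 there is a $\lambda$-safe schedule.

Let $N\ge2$ satisfy $36r(N-1)<n$. Since $(9/8)^{18}>8$, the interval $[1,8^{N-1}]$ is covered by $18(N-1)$ intervals of the form $[t,9t/8]$. By Lemma 4.1, some robot never trusts during it. Lemma 4.2 then gives
$$\lambda\ge8\cos^2(\pi/N)\ge8-8\pi^2/N^2.$$

If $r=0$, this holds for every $N$, contradicting $\lambda<8$. If $r\ge1$, take $N=\lceil n/(36r)\rceil$ and let $\lambda$ decrease to $E(n,f)-1$. When this $N$ equals 1, the claimed lower bound is negative and there is nothing to prove. ∎

### C.5 Theorem 4.5

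We may assume $n=2f+1$, since additional robots can simply listen. Put $k=\lfloor(f+1)/3\rfloor\ge1$ and $N=\lceil n/k\rceil$. Then $n\le6k+3$, so $N\le9$. For $f=2$ we have $N=5$. Let $\lambda=8-1/N^2$. We give an algorithm with time at most $(\lambda+1)d$.

Use $\mathcal S(N)$ with groups of at most $k$ robots. For a point $x$, let $T(x)$ be the first time at which $n-k$ robots have reached $x$ in this schedule. By Lemma 4.3, the schedule is $\lambda$-safe with $n-k-1$ in place of $f$. Condition (1) at time $T(x)$ gives two facts:

- $T(x)\le(\lambda+1)|x|$, by considering a robot that visits $x$ at that time.
- Every robot that has not reached $x$ by time $T(x)$ can do so by time $(\lambda+1)|x|$.

**The algorithm.** A robot votes on each point when it first reaches it. A report is a yes, and silence is a no. Only the first report of each robot counts, and reports at distance less than 2 are ignored. A robot continues on its trajectory after reporting.

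A point $x$ is *disputed* if at time $T(x)$ it has at most $f$ yes votes and at most $f$ no votes. It then has at least $n-k-f=f+1-k$ yes votes. In particular, only finitely many points can be disputed.

Let $x$ be the first disputed point. At time $T(x)$, the at most $k$ robots that have not reached $x$ go straight there and vote. All other robots keep to the schedule, and later disputes are ignored. The search stops with answer $z$ as soon as one of the following holds:

(i) $z$ has $f+1$ yes votes.

(ii) $x$ has $f+1$ no votes, and $z$ has $k$ yes votes from robots that did not vote yes on $x$.

**Correctness.** In (i), one of the voters is reliable. In (ii), $x$ is not the exit, so its at least $f+1-k$ yes voters are faulty. At most $k-1$ other robots are faulty, so one of the $k$ voters for $z$ is reliable.

**Time.** Let the exit be $z$, with $|z|=d$. It never has more than $f$ no votes. So if no dispute has arisen by time $T(z)$, rule (i) applies at that time, and $T(z)\le(\lambda+1)d$.

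Otherwise $T(x)\le T(z)$. Let $t^*\le(\lambda+1)|x|$ be the time at which the last vote on $x$ is cast. If $x=z$, then (i) applies by time $t^*$.

Now let $x\ne z$. Then $x$ has $f+1$ no votes at time $t^*$. By time $T(z)$, at least $n-2k$ robots that kept to the schedule have reached $z$. At least $f+1-2k\ge k$ of them are reliable. So (ii) applies by time $\max\{t^*,T(z)\}$, and it remains to show that $t^*\le(\lambda+1)d$.

If $x$ and $z$ are on the same side, then $T(x)\le T(z)$ gives $|x|\le d$, and we are done.

Suppose they are on opposite sides. Some robot visits $x$ at time $T(x)$, say on its way to turn $j$. By (12),
$$|x|\le1.2\cdot2^j,\qquad2\cdot2^j\le T(x)\le3.3\cdot2^j.$$
By (13), $t^*\le2.8\cdot2^j+|x|\le4\cdot2^j$.

On the side of $z$, (12) and (14) show that $n-k$ robots have reached distance $2^{j-1}$ by time $3.3\cdot2^{j-1}$. This time is less than $T(x)$, and hence less than $T(z)$. So $d>2^{j-1}$, and $t^*<8d\le(\lambda+1)d$. ∎
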